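\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{\bf On the size of the gaps between zeta zeros which are forced by
the joint moments of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall's method produces large gaps between zeros of the Riemann
zeta-function from an inequality of Wirtinger type and the joint moments
of order $2k$ of Hardy's function and its derivative, as predicted by
random matrix theory. We determine its strength for large $k$. The best
bound that it can give is $2\sqrt k+O(\log k)$ mean spacings, and
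$\frac{4\sqrt2}{\pi}\sqrt k+O(\log k)$ if the inequality has nonnegative
coefficients. The obstruction is a periodic function with exactly the
predicted moments. We also show that the Riemann hypothesis removes this
obstruction: with it, three of the moments force gaps of
$(1+o(1))(2k^3)^{1/4}$ mean spacings.
\end{abstract}


\section{Introduction}\label{sec:intro}
Let $Z(t)$ denote Hardy's function, which is real for real $t$ and
satisfies $|Z(t)|=|\zeta(\frac12+it)|$. Let $t_1\le t_2\le\cdots$ be its
positive zeros, and set
\begin{equation}
   \Lambda:=\limsup_{n\to\infty}\frac{(t_{n+1}-t_n)\log t_n}{2\pi}.
\end{equation}
Montgomery \cite{Mo} conjectured that $\Lambda=\infty$. On the Riemann
hypothesis (RH), Bui and Milinovich \cite{BM} proved $\Lambda>3.18$, and a
recent preprint of Durkan and Pearce-Crump \cite{DP} gives $\Lambda>3.63$.

For an $N\times N$ unitary matrix $U$ with eigenvalues $e^{i\theta_j}$, the
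analogue of $Z$ is $V_U(\theta)=\prod_j2\sin\frac12(\theta_j-\theta)$.
For integers $0\le h\le k$, define
\begin{equation}
   F(h,k):=\lim_{N\to\infty}N^{-k^2-2h}
   \int V_U(0)^{2k-2h}\,V_U'(0)^{2h}\,dU,
   \qquad m_h:=\frac{F(h,k)}{F(0,k)},
\end{equation}
where $dU$ is Haar measure. These limits exist (\cite{Hu}, \cite{De}), and
\begin{equation}\label{e-m12}
   m_1=\frac1{4(4k^2-1)},\qquad m_2=\frac3{16(4k^2-1)(4k^2-9)}.
\end{equation}
Keating and Snaith \cite{KS} for $h=0$, and Hughes \cite{Hu} in general,
conjectured that
\begin{equation}\label{e-M}
   \int_0^TZ(t)^{2k-2h}Z'(t)^{2h}\,dt\sim C_k\,m_h\,T(\log T)^{k^2+2h},
   \qquad T\to\infty,
\end{equation}
with an explicit constant $C_k>0$ whose value we do not need. For $k=1,2$
this is a theorem (see \cite{Co}, \cite{H1}).

We describe Hall's method (\cite{H1}--\cite{H4}) in the following form.
For an even real polynomial $H(u)=\sum_{h=0}^kH_hu^{2h}$ and a real function
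$y$, write
\begin{equation}
   H[y]:=\sum_{h=0}^kH_h\,y^{2k-2h}(y')^{2h},\qquad
   \cM(H):=\sum_{h=0}^kH_hm_h .
\end{equation}
Thus $H[y]=y^{2k}H(y'/y)$ where $y\ne0$. We call $H$ a \emph{certificate}
for $\kappa>0$ if $\cM(H)<0$ and
\begin{equation}\label{e-cert}
   \int_a^bH[y]\,dx\ge0\quad\text{whenever}\quad
   y\in C^1[a,b],\ \ y(a)=y(b)=0,\ \ b-a\le2\pi\kappa .
\end{equation}
Let $\Lambda(k)$ be the supremum of the numbers $\kappa$ which have a
certificate. Let $\Lambda_+(k)$ be the supremum when one also requires
$H_1,\cdots,H_k\ge0$, as in \cite{H3}. If \eqref{e-M} holds for
$0\le h\le k$, then summing \eqref{e-cert} over the gaps gives
\begin{equation}\label{e-hall}
   \Lambda\ge\Lambda(k)\ge\Lambda_+(k)
\end{equation}
(the argument is recalled in Section \ref{sec:zeta}).

Hall obtained the bounds $\sqrt{11/2}$ for $k=2$ in \cite{H2}, $2.891$ for
$k=3$ in \cite{H3}, and $3.392$, $3.858$, $4.298$ for $k=4,5,6$ in
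\cite{H4}. Each required the solution of a separate extremal problem, and
he observed that the results appear to increase with $k$. Saker \cite{Sa}
used simpler inequalities and reached $6.139$ for $k=15$. Hall's aim of
letting $k\to\infty$ is recorded by Ng \cite{Ng}. Bounds which grow with
$k$ are known from a different hypothesis, namely the conjectured values of
discrete moments taken over shifted zeros (Hughes, see \cite{Ng}, and
Steuding and Steuding \cite{SS}). Versions of Hall's method with amplifiers
are developed in \cite{BM} and \cite{BHS}. For the other standard method,
that of Montgomery and Odlyzko, limitations are proved in \cite{CGG} and
\cite{GTT}.

In this paper we solve Hall's extremal problem asymptotically. The first
two theorems concern only the numbers $m_h$ and are unconditional.

\begin{thm}\label{thm-1}
As $k\to\infty$, we have
\begin{equation}
   \Lambda(k)=2\sqrt k+O(\log k),\qquad
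   \Lambda_+(k)=\frac{4\sqrt2}{\pi}\sqrt k+O(\log k).
\end{equation}
\end{thm}

By \eqref{e-hall}, the conjecture \eqref{e-M} for one value of $k$ gives
$\Lambda\ge2\sqrt k-O(\log k)$, and for infinitely many $k$ it gives
$\Lambda=\infty$. Since $4\sqrt2/\pi=1.80\cdots$, a nearly optimal
certificate must have some $H_h<0$ with $h\geq1$ when $k$ is large. The upper
bound for $\Lambda(k)$ comes from the following example.

\begin{thm}\label{thm-2}
For all large $k$ there is a periodic function $y\in C^1(\R)$ whose zeros are
simple and form an arithmetic progression with difference
$2\pi\bigl(2\sqrt k+O(\log k)\bigr)$, and whose integrals over a period satisfy
\begin{equation}
   \int y^{2k-2h}(y')^{2h}\,dx=m_h\int y^{2k}\,dx,\qquad 0\le h\le k .
\end{equation}
\end{thm}

Hence any argument which gets substantially more from these moments must use
some further property of $Z$. The reality of its zeros is such a property.

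\begin{thm}\label{thm-3}
Assume RH. Let $k\ge2$, and assume \eqref{e-M} for $h=0,1,2$. Then
\begin{equation}\label{e-RH}
   \Lambda\ge\biggl(\frac{(4k^2-1)^2(4k^2-9)}{32k^3}\biggr)^{1/4}.
\end{equation}
\end{thm}

The right hand side is asymptotic to $(2k^3)^{1/4}$. It exceeds $4.47$ for
$k=6$ and $9.03$ for $k=15$. We show in Proposition \ref{prop-sharp} that it is
asymptotically the best that can be deduced, one gap at a time, from these
three moments and the reality of the zeros. We do not know whether the
moments with $h\ge3$ improve the exponent $3/4$. We emphasize that our
conclusions about $\zeta$ for $k\ge3$ are conditional on \eqref{e-M}.

The proofs of Theorems \ref{thm-1} and \ref{thm-2} start from the expression
of $m_h$ as a derivative of a Painlev\'e III$'$ tau-function \cite{Ba}. In
Section \ref{sec:gen} we deduce that, on polynomials of degree at most $k$,
the quadratic form defined by the $m_h$ is comparable to a Gaussian one,
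uniformly in $k$ (Proposition \ref{prop-gauss}). In Section \ref{sec:wirt} we
prove an inequality of Wirtinger type, which gives the lower bounds in
Section \ref{sec:lower}. The upper bounds and Theorem \ref{thm-2} are proved
in Section \ref{sec:upper}. Section \ref{sec:zeta} contains the proof of
Theorem \ref{thm-3} and can be read independently. Some estimates for
Hermite polynomials are left to the Appendix. In Sections
\ref{sec:gen}--\ref{sec:upper} all implied constants are absolute.


\section{The generating function of the moments}\label{sec:gen}
We use the following result of Basor, Bleher, Buckingham, Grava, Its, Its and
Keating (\cite{Ba}, Theorem 2). For each integer $k\ge1$ there is a solution
$\xi$ of
\begin{equation}\label{e-PIII}
   (t\xi'')^2=-4t(\xi')^3+(4k^2+4\xi)(\xi')^2+t\xi'-\xi,
\end{equation}
analytic at $0$ with $\xi(0)=\xi'(0)=0$, such that
\begin{equation}\label{e-tau}
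   m_h=(-1)^h\frac{d^{2h}}{dt^{2h}}\biggr|_{t=0}
   \exp\int_0^t\xi(s)\frac{ds}s,\qquad 0\le h\le k .
\end{equation}
Up to elementary factors, the exponential is the $k\times k$ determinant of
Bessel functions which occurs in \cite{CRS} and \cite{FW}. The equation is used
in \cite{FW} and \cite{Ba} to compute Taylor coefficients. Here we need bounds
for them which are uniform in $k$.

Set $\sigma:=\sqrt{m_1}$. Define a linear functional $\cE$ on polynomials of
degree at most $2k$ by $\cE(x^{2h}):=m_h\sigma^{-2h}$ and
$\cE(x^{2h-1}):=0$. For even $f$ we then have $\cE(f)=\cM(f(\cdot/\sigma))$.

\begin{lem}\label{lem-cum}
For $k\ge2$ there is a polynomial $R(z)=\sum_{p=2}^kr_pz^{2p}$ such that
\begin{equation}\label{e-mgf}
   \sum_{n=0}^{2k}\cE(x^n)\frac{z^n}{n!}\equiv e^{z^2/2+R(z)}
   \pmod{z^{2k+1}},
\end{equation}
with $r_2=1/(4k^2-9)$ and $0\le r_p\le(144/k^2)^{p-1}$.
\end{lem}

\begin{proof}
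Write $\xi=\sum_{n\ge2}c_nt^n$. By \eqref{e-tau}, $c_2=-m_1\ne0$. We may
therefore differentiate \eqref{e-PIII} and divide by $2\xi''$, which gives
\begin{equation}
   t^2\xi'''+t\xi''+6t(\xi')^2-4\xi\xi'-4k^2\xi'=\frac t2 .
\end{equation}
The coefficient of $t^{n-1}$ yields
\begin{equation}\label{e-rec}
   n\bigl(4k^2-(n-1)^2\bigr)c_n=\sum_{i+j=n}(6ij-2n)c_ic_j,\qquad n\ge3 .
\end{equation}
By induction, $c_n=0$ for odd $n<2k$. Set
$g_p:=(-1)^pc_{2p}\sigma^{-2p}$, so that $g_1=1$. The substitution
$t=iz/\sigma$ in \eqref{e-tau} gives \eqref{e-mgf} with $r_p=g_p/(2p)$.
With $d_p:=4k^2-(2p-1)^2$, equation \eqref{e-rec} becomes
\begin{equation}
   p\,g_p=\frac2{d_p}\sum_{i+j=p}(6ij-p)g_ig_j,\qquad 2\le p\le k,
\end{equation}
where $i,j\geq1$. Hence $g_p>0$ and $g_2=4/(4k^2-9)$.

The numbers $b_p:=pg_p$ satisfy $b_1=1$ and
$b_p\le12d_p^{-1}\sum_{i+j=p}b_ib_j$. As $d_p$ decreases with $p$, we have
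$(d_2\cdots d_i)(d_2\cdots d_j)\ge d_2\cdots d_{p-1}$ when $i+j=p$. The
recursion for the Catalan numbers now gives, by induction,
\begin{equation}
   b_p\le\frac1p\binom{2p-2}{p-1}\frac{12^{p-1}}{d_2\cdots d_p}
   \le\frac{48^{p-1}}{d_2\cdots d_p}.
\end{equation}
Finally $d_j\ge2k(k-j+1)$, and the geometric mean of $k-1,\cdots,k-p+1$ is
at least $((k-1)!)^{1/(k-1)}\ge(k-1)/e$. Thus
$d_2\cdots d_p\ge(k^2/3)^{p-1}$, and $r_p\le b_p\le(144/k^2)^{p-1}$.
\end{proof}

Let $G$ be a standard Gaussian random variable and set $\|q\|^2:=\E\,q(G)^2$.
The monic Hermite polynomials $\He_j$ are orthogonal for this norm, with
$\|\He_j\|^2=j!$ and $\He_j'=j\He_{j-1}$.

\begin{prop}\label{prop-gauss}
For all large $k$ and all real polynomials $q$ of degree at most $k$,
\begin{equation}\label{e-gauss}
   \tfrac13\|q\|^2\le\cE(q^2)\le60\|q\|^2 .
\end{equation}
Also $\cE(x^{2h})\ge(2h-1)!!$ for $h\le k$.
\end{prop}

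\begin{proof}
The last statement follows from \eqref{e-mgf}, since $r_p\ge0$. With
$D=d/dx$, equation \eqref{e-mgf} says that
\begin{equation}
   \cE(f)=\E\,\bigl(e^{R(D)}f\bigr)(G),\qquad \deg f\le2k .
\end{equation}
Expansion in Hermite polynomials gives $\|D^jq\|\le k^{j/2}\|q\|$. By
Leibniz's rule and the Cauchy--Schwarz inequality,
$|\E\,(D^nq^2)(G)|\le(2\sqrt k)^n\|q\|^2$. So for any power series
$\Psi(z)=\sum\psi_nz^n$,
\begin{equation}\label{e-maj}
   \bigl|\E\,\bigl(\Psi(D)q^2\bigr)(G)\bigr|
   \le\|q\|^2\sum_n|\psi_n|(2\sqrt k)^n .
\end{equation}
By Lemma \ref{lem-cum}, $r_2(2\sqrt k)^4\to4$ and
$\sum_{p\ge3}r_p(2\sqrt k)^{2p}=O(1/k)$. Taking $\Psi=e^R$ gives the upper
bound, as $e^4<60$. The series $\Psi=e^{R(z)}-e^{r_2z^4}$ also has
nonnegative coefficients, and it gives
\begin{equation}\label{e-quartic}
   \cE(q^2)=\E\,\bigl(e^{r_2D^4}q^2\bigr)(G)+O(1/k)\|q\|^2 .
\end{equation}

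The quartic term is not small, but it can be written as a random change of
variance. Let $Y$ be a centered Gaussian variable of variance
$8r_2=O(k^{-2})$, so that $e^{r_2z^4}=\E\,e^{Yz^2/2}$. The main term in
\eqref{e-quartic} is then $\E\,Q(Y)$, where
\begin{equation}
   Q(s):=\E\,\bigl(e^{sD^2/2}q^2\bigr)(G).
\end{equation}
For $s\ge-1$ we have $Q(s)=\E\,q(\sqrt{1+s}\,G)^2\ge0$. For $0\le s\le1$, a
comparison of the two Gaussian densities gives $Q(s)\ge2^{-1/2}\|q\|^2$. For
all $s$, \eqref{e-maj} gives $|Q(s)|\le e^{2k|s|}\|q\|^2$. Therefore
\begin{equation}
   \E\,Q(Y)\ge\Bigl(2^{-1/2}\Prob(0\le Y\le1)
   -\bigl(\E\,e^{4k|Y|}\bigr)^{1/2}\Prob(Y<-1)^{1/2}\Bigr)\|q\|^2 .
\end{equation}
Since $\E\,e^{4k|Y|}$ is bounded, the bracket tends to $2^{-3/2}>\frac13$.
\end{proof}


\section{An inequality of Wirtinger type}\label{sec:wirt}
We treat $\Lambda(k)$ and $\Lambda_+(k)$ together. From now on $(P,\alpha)$
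is one of the two pairs
\begin{eqnarray}
   P(x)&=&\sum_{j=0}^k\frac{\He_j(x)^2}{j!},\qquad\alpha=\frac\pi2,
   \label{e-P1}\\
   P(x)&=&\sum_{j=0}^k\frac{x^{2j}}{(2j-1)!!},\qquad\alpha=\sqrt2,
   \label{e-P2}
\end{eqnarray}
where $(-1)!!=1$. In both cases $P$ is even, has degree $2k$, and is a sum of
the squares of $k+1$ polynomials of norm $1$. The next Lemma is proved in the
Appendix.

\begin{lem}\label{lem-W}
For $k\ge2$ there are continuous nondecreasing functions
$W,\widetilde W:[0,\infty)\to[0,\infty)$ such that $W(x)-\log x$ is
nondecreasing on $[2,\infty)$,
\begin{equation}\label{e-W1}
   e^{2W(x)}\le P(x)\le4k\,e^{2\widetilde W(x)},\qquad x\ge0,
\end{equation}
and
\begin{equation}\label{e-W2}
   J:=\int_2^\infty W(x)\frac{dx}{x^2}=\alpha\sqrt k+O(1),\qquad
   \int_0^\infty\widetilde W(x)\frac{dx}{x^2}=\alpha\sqrt k+O(1).
\end{equation}
\end{lem}

For convex $H$, Hall \cite{H3} found the sharp form of inequalities such as
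the following by the calculus of variations. We can afford to lose a power of
$k$, and this allows a direct proof in which convexity plays no role.

\begin{prop}\label{prop-wirt}
Let $y\in C^1[a,b]$ with $y(a)=y(b)=0$, and suppose that $k(b-a)\le\omega$. Then
\begin{equation}\label{e-wirt}
   \int_a^bP[y]\,dx\ge\frac{e^{4J-2\omega-2}}{2\omega}\int_a^by^{2k}\,dx .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\max|y|=1$. Set $w:=y^{2k}$ and $A:=\int P[y]/\int w$.
Note that $P[y]\ge0$ everywhere and that $\int P[y]\le A\omega/k$. Where
$y\ne0$, set $u:=y'/y$, so that $w'=2kuw$. Where $y=0$ we have $w'=0$.

Fix $v\ge2$ and put $c=c(v):=A\omega ve^{-2W(v)}$. The function
$xe^{-2W(x)}$ is nonincreasing on $[2,\infty)$. Hence, by \eqref{e-W1},
$|u|\le ve^{-2W(v)}P(u)$ when $|u|>v$, and
\begin{equation}
   \int_{|u|>v}|w'|\,dx\le2kve^{-2W(v)}\int_a^bP[y]\,dx\le2c .
\end{equation}
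The function $\log(w+c)$ rises from $\log c$ to $\log(1+c)$ and returns to
$\log c$. Therefore
\begin{equation}\label{e-level}
   2\log\frac1{c(v)}\le\int_a^b\frac{|w'|}{w+c}\,dx
   \le2+2k\int_{|u|\le v}|u|\,dx .
\end{equation}
Integrate \eqref{e-level} against $dv/v^2$ over $[2,\infty)$. As
$|u|\int_{\max(2,|u|)}^\infty v^{-2}dv\le1$, the right hand side contributes
at most $1+2\omega$. As $\int_2^\infty v^{-2}\log v\,dv=(1+\log2)/2$, the left
hand side contributes $4J-\log(2A\omega)-1$. Thus
$\log(2A\omega)\ge4J-2\omega-2$, which is \eqref{e-wirt}.
\end{proof}


\section{Lower bounds}\label{sec:lower}
Let $k$ be large, and set
\begin{equation}
   \omega:=2J-\log k,\qquad A_0:=\frac{k^2}{2e^2\omega},\qquad
   H(u):=P(u/\sigma)-A_0,\qquad \kappa:=\frac{\omega}{2\pi k\sigma}.
\end{equation}
We claim that $H$ is a certificate for $\kappa$. Suppose that $y$ vanishes at
the ends of an interval of length at most $2\pi\kappa$. Then
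$\tilde y(x):=y(x/\sigma)$ vanishes at the ends of an interval of length at most
$\omega/k$, and \eqref{e-wirt} for $\tilde y$ is exactly \eqref{e-cert} for
$y$. On the other hand, Proposition \ref{prop-gauss} gives
\begin{equation}
   \cM(H)=\cE(P)-A_0\le60(k+1)-A_0<0,
\end{equation}
because $\omega=O(\sqrt k)$. This proves the claim.

From \eqref{e-m12},
\begin{equation}\label{e-scale}
   \frac1{2\pi k\sigma}=\frac2\pi+O(k^{-2}),
\end{equation}
and so $\kappa=\frac{4\alpha}\pi\sqrt k+O(\log k)$ by \eqref{e-W2}. The choice
\eqref{e-P1} gives the lower bound for $\Lambda(k)$ in Theorem \ref{thm-1}. The
choice \eqref{e-P2} has $H_1,\cdots,H_k>0$ and gives the lower bound for
$\Lambda_+(k)$.

\medskip
\noindent{\bf Remark.} The reciprocal of \eqref{e-P1} is the Christoffel
function of the Gaussian measure. It is classical (see \cite{Ak}) that this
function governs how much mass can be placed at a point by a measure with
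prescribed moments up to order $2k$. This is why the same polynomial appears in
the lower bound and in the upper bound.


\section{Upper bounds}\label{sec:upper}
We first construct a function $y$ for which $|y'/y|$ has a prescribed
distribution with respect to $y^{2k}dx$.

\begin{lem}\label{lem-arch}
Let $\nu$ be a probability measure on $[0,\infty)$ of the form
\begin{equation}\label{e-nu}
   \nu(dx)=\frac{dx}{6(1+x^2)P(x)}+\nu_0(dx),
\end{equation}
where $\nu_0\ge0$ has finite support, and suppose that
$\frac13\le\int x\,d\nu\le1$. Then there is an even function
$y\in C^1[-\ell,\ell]$, positive on $(-\ell,\ell)$, with $y(\ell)=0$ and
$y'(\ell)\ne0$, such that
\begin{equation}\label{e-arch}
   \int_0^\ell y^{2k-2h}(y')^{2h}\,dx=\int x^{2h}\,d\nu,\qquad0\le h\le k,
\end{equation}
and $2k\ell\le2\alpha\sqrt k+O(\log k)$.
\end{lem}

\begin{proof}
Let $U(s):=\inf\{x\ge0:\nu([0,x])\ge s\}$ for $0\le s<1$. As the support of
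$\nu$ is $[0,\infty)$, the function $U$ is continuous and nondecreasing, with
$U(0)=0$ and $U(1-)=\infty$. Define
\begin{equation}
   w(s):=2k\int_s^1U(r)\,dr,\qquad X(s):=\int_0^s\frac{dr}{w(r)},\qquad
   \ell:=X(1-),
\end{equation}
and define $y$ on $[0,\ell)$ by $y(X(s)):=w(s)^{1/(2k)}$. Then $y$ is $C^1$,
and at $x=X(s)$ we have
\begin{equation}
   y'/y=-U(s),\qquad y^{2k}\,dx=ds .
\end{equation}
This gives \eqref{e-arch} and $y'(0)=0$.

Next we estimate $2k\ell=\int_0^12k\,w(s)^{-1}ds$. Set $s_v:=\nu([0,v])$ and
$\tau(v):=\int_{(v,\infty)}x\,d\nu$. Then $U(s)\le v$ if and only if
$s\le s_v$, and $w(s_v)=2k\tau(v)$. With $\delta:=\frac16$ we have
$\delta\le\tau(\delta)\le1$, so the range $s\le s_\delta$ contributes at most
$6$. For $s>s_\delta$ we write
\begin{equation}
   \frac{2k}{w(s)}=-\frac{w'(s)}{w(s)}\int_{U(s)}^\infty\frac{dv}{v^2}.
\end{equation}
Exchanging the integrals, we obtain
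\begin{equation}\label{e-length}
   2k\ell\le6+\int_\delta^\infty\log\frac{\tau(\delta)}{\tau(v)}\,\frac{dv}{v^2}.
\end{equation}
Let $v\ge\delta$ and $v':=(1+1/k)v$. Keeping only the first term of
\eqref{e-nu} on $[v,v']$ and using \eqref{e-W1}, we find
$\tau(v)\ge ck^{-2}e^{-2\widetilde W(v')}$ with an absolute constant $c>0$. So
\eqref{e-length} and \eqref{e-W2} give
\begin{equation}
   2k\ell\le2\Bigl(1+\frac1k\Bigr)\int_0^\infty\widetilde W(v)\frac{dv}{v^2}
   +O(\log k)=2\alpha\sqrt k+O(\log k).
\end{equation}

It remains to examine the endpoint. Clearly $y\to0$ as $x\to\ell$. For $v$
beyond the support of $\nu_0$, the derivative of $y$ at $X(s_v)$ is
$-v(2k\tau(v))^{1/(2k)}$. As $P$ has degree $2k$, the product $v^{2k}\tau(v)$
has a finite positive limit as $v\to\infty$. Hence $y'$ has a finite nonzero
limit at $\ell$, and the even extension of $y$ has the stated properties.
\end{proof}

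Given such a function $y$, set $y_\sigma(x):=y(\sigma x)$. It vanishes at the
ends of an interval of length $2\ell/\sigma=:2\pi\kappa_0$, and by
\eqref{e-scale},
\begin{equation}\label{e-k0}
   \kappa_0\le\frac{4\alpha}\pi\sqrt k+O(\log k).
\end{equation}
Moreover, for every $H$,
\begin{equation}\label{e-test}
   \frac\sigma2\int H[y_\sigma]\,dx
   =\sum_{h=0}^kH_h\,\sigma^{2h}\int x^{2h}\,d\nu .
\end{equation}
We now choose $\nu$ in each of the two cases, with $k$ large.

\medskip
\noindent{\bf The bound for $\Lambda(k)$.} Take $P$ as in \eqref{e-P1}, and let
$\mu_1$ be the measure $dx/(12(1+x^2)P(x))$ on $\R$. If $\deg q\le k$, then
$q(x)^2\le P(x)\|q\|^2$ by the Cauchy--Schwarz inequality. Hence
\eqref{e-gauss} gives
\begin{equation}
   \cE(q^2)-\int q^2\,d\mu_1\ge\Bigl(\frac13-\frac\pi{12}\Bigr)\|q\|^2>0,
   \qquad q\ne0 .
\end{equation}
A linear functional on polynomials of degree at most $2k$ which is strictly
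positive on nonzero squares is given by a positive measure with finite support
(Gauss quadrature; see \cite{Ak}, Chapter 1). Let $\mu_0$ be such a measure for
$\cE-\mu_1$, and let $\nu$ be the image of $\mu_0+\mu_1$ under $x\mapsto|x|$.
Then $\nu$ has the form \eqref{e-nu}, and
\begin{equation}\label{e-match}
   \sigma^{2h}\int x^{2h}\,d\nu=m_h,\qquad0\le h\le k .
\end{equation}
In particular $\nu$ has mass $1$, $\int x^2d\nu=1$ and $\int x^4d\nu\le4$. By
H\"older's inequality, $\frac12\le\int x\,d\nu\le1$, so Lemma \ref{lem-arch}
applies. The right hand side of \eqref{e-test} equals $\cM(H)$. Thus no
$\kappa\ge\kappa_0$ has a certificate, and
$\Lambda(k)\le\kappa_0\le2\sqrt k+O(\log k)$.

Together with Section \ref{sec:lower}, this also shows that
$\kappa_0=2\sqrt k+O(\log k)$. Extend $y_\sigma$ to $\R$ by
$y_\sigma(x+2\pi\kappa_0)=-y_\sigma(x)$. The extension is $C^1$ because
$y_\sigma$ is even. By \eqref{e-arch} and \eqref{e-match}, it is the function
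required in Theorem \ref{thm-2}.

\medskip
\noindent{\bf The bound for $\Lambda_+(k)$.} Take $P$ as in \eqref{e-P2}. The
first term of \eqref{e-nu} has mass at most $\pi/12<\frac13$. Let $\nu_0$ place
the remaining mass at the point $\frac12$. Since $x^{2h}\le(2h-1)!!\,P(x)$,
Proposition \ref{prop-gauss} gives
\begin{equation}
   \int x^{2h}\,d\nu\le\frac\pi{12}(2h-1)!!+\frac14\le(2h-1)!!
   \le m_h\sigma^{-2h},\qquad1\le h\le k .
\end{equation}
In particular $\frac13\le\int x\,d\nu\le1$, and Lemma \ref{lem-arch} applies. If
$H_1,\cdots,H_k\ge0$, then the right hand side of \eqref{e-test} is at most
$\cM(H)$. So $H$ is not a certificate for any $\kappa\ge\kappa_0$, and
$\Lambda_+(k)\le\kappa_0$. In view of \eqref{e-k0}, Theorem \ref{thm-1} is
proved.


\section{Zeros of the zeta-function}\label{sec:zeta}
For a function $y$ on an interval $I$, write $u:=y'/y$ and
\begin{equation}
   \langle g\rangle:=\int_Ig\,y^{2k}\,dx\Big/\int_Iy^{2k}\,dx .
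\end{equation}
Fix $k$, suppose that $\Lambda<\kappa<\infty$, and set $L:=\log T$. For large
$T$, consecutive zeros of $Z$ in $[T/2,3T]$ differ by at most $2\pi\kappa/L$.
Choose zeros $T_1=T+O(1)$ and $T_2=2T+O(1)$, and take
\begin{equation}\label{e-y}
   y(x):=Z(x/L),\qquad I:=[LT_1,LT_2].
\end{equation}
The zeros of $y$ divide $I$ into intervals of length at most $2\pi\kappa$. If
\eqref{e-M} holds for $0$ and for $h$, then
\begin{equation}\label{e-lim}
   \langle u^{2h}\rangle\to m_h,\qquad T\to\infty .
\end{equation}
A certificate $H$ for $\kappa$ would give $0\le\langle H(u)\rangle\to\cM(H)<0$.
This is Hall's proof of \eqref{e-hall}.

For Theorem \ref{thm-3} we replace \eqref{e-cert} by an identity.

\begin{lem}\label{lem-id}
Let $k\ge2$, and let $y\not\equiv0$ be smooth on $I$ and vanish at its
endpoints. Then $\langle u'\rangle=-2k\langle u^2\rangle$ and
\begin{equation}\label{e-id}
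   \frac{8k^3}3\bigl(\langle u^4\rangle-3\langle u^2\rangle^2\bigr)
   =-\langle u'''\rangle
   +2k\bigl(\langle(u')^2\rangle-\langle u'\rangle^2\bigr)
   \ge-\langle u'''\rangle .
\end{equation}
\end{lem}

\begin{proof}
Let $g$ be one of $u$, $u^3$, $uu'$, $u''$. Then $gy^3$ is a polynomial in $y$
and its derivatives. So $gy^{2k}$ is smooth and vanishes at the endpoints, and
integrating its derivative gives $\langle g'\rangle=-2k\langle ug\rangle$. The
four identities are
\begin{equation*}
 \begin{split}
   \langle u'\rangle&=-2k\langle u^2\rangle,\qquad\quad
   3\langle u^2u'\rangle=-2k\langle u^4\rangle,\\
   \langle(u')^2\rangle+\langle uu''\rangle&=-2k\langle u^2u'\rangle,\qquad\quad
   \langle u'''\rangle=-2k\langle uu''\rangle .
 \end{split}
\end{equation*}
The last three give
$-\langle u'''\rangle+2k\langle(u')^2\rangle=\frac83k^3\langle u^4\rangle$. Now
subtract $2k\langle u'\rangle^2=8k^3\langle u^2\rangle^2$.
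\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
We may assume that $\Lambda<\kappa<\infty$, and we take $y$ as in \eqref{e-y}.
On RH, Riemann's function is $\Xi(t)=\Xi(0)\prod_n(1-t^2/t_n^2)$, and
\begin{equation}
   |\Xi(t)|=\tfrac12\pi^{-1/4}\bigl(t^2+\tfrac14\bigr)
   \bigl|\Gamma\bigl(\tfrac14+\tfrac{it}2\bigr)\bigr|\,|Z(t)| .
\end{equation}
The logarithm of the factor multiplying $|Z(t)|$ has a bounded fourth
derivative on $\R$. Hence
\begin{equation}\label{e-had}
   -u'''(x)=6\sum_z\frac1{(x-z)^4}+O(L^{-4}),
\end{equation}
where $z$ runs over the points $\pm Lt_n$. Every term of the sum is positive.

Let $x\in I$ with $y(x)\ne0$, and fix $j\ge1$. For large $T$, the distances from
$x$ to the $j$-th zero on its left and to the $j$-th zero on its right add up to
at most $2\pi\kappa(2j-1)$. By convexity, these two zeros contribute at least
$2(\pi\kappa(2j-1))^{-4}$ to the sum. Since $\sum_j(2j-1)^{-4}=\pi^4/96$, it
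follows that
\begin{equation}
   -u'''(x)\ge\frac1{8\kappa^4}-o(1),\qquad T\to\infty,
\end{equation}
uniformly in $x$. From \eqref{e-id}, \eqref{e-lim} and \eqref{e-m12} we conclude
that
\begin{equation}\label{e-final}
   \frac1{8\kappa^4}\le\frac{8k^3}3\bigl(m_2-3m_1^2\bigr)
   =\frac{4k^3}{(4k^2-1)^2(4k^2-9)} .
\end{equation}
Letting $\kappa$ decrease to $\Lambda$ gives \eqref{e-RH}.
\end{proof}

The function in our last result is a locally uniform limit of polynomials with
only real zeros. So it satisfies every inequality of the form \eqref{e-cert}
which holds for such polynomials.

\begin{prop}\label{prop-sharp}
For all large $k$ there are $\beta\ge0$ and $\kappa=(2k^3)^{1/4}(1+O(1/k))$ such
that $y(x)=e^{-\beta x^2}\cos(x/2\kappa)$ satisfies $\langle u^2\rangle=m_1$
and $\langle u^4\rangle=m_2$ on $I=[-\pi\kappa,\pi\kappa]$.
\end{prop}

\begin{proof}
First take $y=e^{-ax^2/2}\cos x$ on $[-\pi/2,\pi/2]$, with $a\ge0$. Then
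\begin{equation}
   -u'=a+1+\tan^2x,\qquad -u'''=2+8\tan^2x+6\tan^4x .
\end{equation}
The Gaussian factor decreases in $|x|$, so the averages of $\tan^2x$ and
$\tan^4x$ are at most their values for $a=0$. These values are $1/(2k-1)$ and
$3/((2k-1)(2k-3))$. By Lemma \ref{lem-id}, uniformly in $a$,
\begin{equation}\label{e-cos}
   \langle u^2\rangle=\frac{a+1+O(1/k)}{2k},\qquad
   \frac{8k^3}3\bigl(\langle u^4\rangle-3\langle u^2\rangle^2\bigr)=2+O(1/k).
\end{equation}
Thus $\langle u^4\rangle/\langle u^2\rangle^2-3$, which is continuous in $a$, is
asymptotic to $3/k$ at $a=0$ and tends to $0$ as $a\to\infty$. Choose $a$ so that
it equals $m_2/m_1^2-3=24/(4k^2-9)$. Then replace $x$ by $x/2\kappa$, with
$\kappa$ chosen to make $\langle u^2\rangle=m_1$. Now $\langle u^4\rangle=m_2$,
and the second formula in \eqref{e-cos} shows that the two sides of the
inequality \eqref{e-final} agree up to a factor $1+O(1/k)$.
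\end{proof}


\section*{Appendix}

We prove Lemma \ref{lem-W}. Let $\log^+x$ and $\arcosh^+x$ denote $\log x$ and
$\arcosh x$ for $x\ge1$, and $0$ for $0\le x<1$. For $c>0$, integration by parts
gives
\begin{equation}\label{ap1}
   \int_0^\infty\log^+\Bigl(\frac xc\Bigr)\frac{dx}{x^2}=\frac1c,\qquad
   \int_0^\infty\arcosh^+\Bigl(\frac xc\Bigr)\frac{dx}{x^2}=\frac\pi{2c}.
\end{equation}

For the polynomial \eqref{e-P2}, take
\begin{equation}
   W(x)=\widetilde W(x):=\sum_{j=1}^k\log^+\frac x{\sqrt{2j-1}} .
\end{equation}
Then $e^{2W(x)}$ is the largest of the $k+1$ terms of $P(x)$, which gives
\eqref{e-W1}. On $[0,2]$ only the terms $j=1,2$ are nonzero, so \eqref{e-W2}
follows from \eqref{ap1} and $\sum_{j\le k}(2j-1)^{-1/2}=\sqrt{2k}+O(1)$. The
term $j=1$ shows that $W(x)-\log x$ is nondecreasing for $x\ge2$.

For the polynomial \eqref{e-P1}, take
\begin{equation}
   W(x):=\sum_{j=1}^k\arcosh^+\frac x{2\sqrt j},\qquad
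   \widetilde W(x):=\int_0^k\arcosh^+\frac x{2\sqrt s}\,ds .
\end{equation}
Here $W$ vanishes on $[0,2]$, and \eqref{e-W2} follows from \eqref{ap1}. Since
$\arcosh(x/2)-\log x$ increases for $x\ge2$, so does $W(x)-\log x$. It remains
to prove \eqref{e-W1}.

Let $n$ be the largest integer with $n\le k$ and $4n\le x^2$. For
$1\le j\le n$, set
\begin{equation}
   \rho_j:=\frac{x+\sqrt{x^2-4j}}2=\sqrt j\,\exp\Bigl(\arcosh\frac x{2\sqrt j}\Bigr).
\end{equation}
We claim that $\He_j(x)/\He_{j-1}(x)\ge\rho_j$. This is clear for $j=1$. If it
holds up to some $j<n$, then the recurrence $\He_{j+1}=x\He_j-j\He_{j-1}$ gives
\begin{equation}
   \frac{\He_{j+1}(x)}{\He_j(x)}\ge x-\frac j{\rho_j}=\rho_j\ge\rho_{j+1}.
\end{equation}
Hence $P(x)\ge\He_n(x)^2/n!\ge\prod_{j\le n}(\rho_j^2/j)=e^{2W(x)}$.

For the other inequality, Mehler's formula gives, for $0<t<1$,
\begin{equation}\label{ap2}
   P(x)\le t^{-k}\sum_{j=0}^\infty\frac{t^j\He_j(x)^2}{j!}
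   =\frac{t^{-k}}{\sqrt{1-t^2}}\exp\Bigl(\frac{tx^2}{1+t}\Bigr).
\end{equation}
Let $\theta:=\arcosh^+(x/2\sqrt k)$. Integrating over the level sets of the
integrand in $\widetilde W$, we have
\begin{equation}
   2\widetilde W(x)=2\int_0^\infty\min\Bigl(k,\frac{x^2}{4\cosh^2\phi}\Bigr)d\phi
   =2k\theta+\frac{x^2}{1+e^{2\theta}} .
\end{equation}
Take $t=(1-1/k)e^{-2\theta}$ in \eqref{ap2}. Then $t^{-k}\le4e^{2k\theta}$,
$1-t^2\ge1/k$ and $t/(1+t)\le1/(1+e^{2\theta})$. Therefore
$P(x)\le4\sqrt k\,e^{2\widetilde W(x)}$, and \eqref{e-W1} follows.


\begin{thebibliography}{CGG}

\bibitem[Ak]{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem},
Oliver and Boyd, 1965.

\bibitem[Ba]{Ba} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and
J. P. Keating, A representation of joint moments of CUE characteristic
polynomials in terms of Painlev\'e functions, \emph{Nonlinearity} 32 (2019);
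arXiv:1811.00064.

\bibitem[BHS]{BHS} H. M. Bui, R. R. Hall and M. Subira Jorge, Amplified fourth
moment of the Riemann zeta-function and applications, arXiv:2511.14415.

\bibitem[BM]{BM} H. M. Bui and M. B. Milinovich, Gaps between zeros of the
Riemann zeta-function, \emph{Quart. J. Math.} 69 (2018); arXiv:1410.3635.

\bibitem[Co]{Co} J. B. Conrey, The fourth moment of derivatives of the Riemann
zeta-function, \emph{Quart. J. Math.} 39 (1988).

\bibitem[CGG]{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, A note on gaps between
zeros of the zeta function, \emph{Bull. London Math. Soc.} 16 (1984).

\bibitem[CRS]{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith, Moments of the
derivative of characteristic polynomials with an application to the Riemann
zeta function, \emph{Comm. Math. Phys.} 267 (2006).

\bibitem[De]{De} P.-O. Dehaye, Joint moments of derivatives of characteristic
polynomials, \emph{Algebra Number Theory} 2 (2008).

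\bibitem[DP]{DP} B. Durkan and A. Pearce-Crump, Small and large gaps between
zeros of Dirichlet $L$-functions, arXiv:2610.28527.

\bibitem[FW]{FW} P. J. Forrester and N. S. Witte, Boundary conditions associated
with the Painlev\'e III$'$ and V evaluations of some random matrix averages,
\emph{J. Phys. A} 39 (2006).

\bibitem[GTT]{GTT} D. A. Goldston, T. S. Trudgian and C. L. Turnage-Butterbaugh,
On the Montgomery--Odlyzko method regarding gaps between zeros of the
zeta-function, arXiv:2201.10676.

\bibitem[H1]{H1} R. R. Hall, The behaviour of the Riemann zeta-function on the
critical line, \emph{Mathematika} 46 (1999).

\bibitem[H2]{H2} R. R. Hall, A Wirtinger type inequality and the spacing of the
zeros of the Riemann zeta-function, \emph{J. Number Theory} 93 (2002).

\bibitem[H3]{H3} R. R. Hall, Generalized Wirtinger inequalities, random matrix
theory, and the zeros of the Riemann zeta-function, \emph{J. Number Theory} 97
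(2002), 397--409.

\bibitem[H4]{H4} R. R. Hall, Large spaces between the zeros of the Riemann
zeta-function and random matrix theory, \emph{J. Number Theory} 109 (2004),
240--265; part II, ibid.\ 128 (2008).

\bibitem[Hu]{Hu} C. P. Hughes, \emph{On the characteristic polynomial of a random
unitary matrix and the Riemann zeta function}, thesis, University of Bristol,
2001.

\bibitem[KS]{KS} J. P. Keating and N. C. Snaith, Random matrix theory and
$\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000).

\bibitem[Mo]{Mo} H. L. Montgomery, The pair correlation of zeros of the zeta
function, \emph{Proc. Sympos. Pure Math.} 24 (1973).

\bibitem[Ng]{Ng} N. Ng, Large gaps between the zeros of the Riemann zeta
function, arXiv:math/0510530.

\bibitem[Sa]{Sa} S. H. Saker, Applications of Wirtinger inequalities on the
distribution of zeros of the Riemann zeta-function, \emph{J. Inequal. Appl.}
(2010), Article 215416.

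\bibitem[SS]{SS} R. Steuding and J. Steuding, Large gaps between zeros of the
zeta-function on the critical line and moment conjectures from random matrix
theory, \emph{Comput. Methods Funct. Theory} 8 (2008).

\end{thebibliography}

\end{document}
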